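\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RC}{\mathrm{R}_{\mathcal{C}}}
\newcommand{\RME}{\mathrm{R}_{\mathrm{me}}}
\newcommand{\RP}{\mathrm{Q}_{\mathrm{rp}}}
\newcommand{\RMS}{\mathrm{Q}_{\mathrm{rms}}}
\newcommand{\SM}{\mathrm{S}_{\mathrm{rjms}}}
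\newcommand{\Min}{\operatorname{Min}}
\newcommand{\me}{\mathrm{me}}

\begin{document}

\title[The limits of Veech's theorem]{The maximal mean equicontinuous factor and the limits of Veech's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For minimal actions of amenable groups, the regionally proximal relation describes the maximal equicontinuous factor exactly. Several relations are known to generate the structure relation of the maximal mean equicontinuous factor. We prove that no relation of this kind can describe it exactly. For a countable amenable group, the mean equicontinuous structure relation of minimal subshifts is complete coanalytic, unless the group has finite Bohr compactification.

This follows from a general theorem. Consider any class of minimal $\Z$-actions that is closed under factors and joinings, contains the null actions, and does not contain all minimal actions. Then the structure relation of its maximal factor is not analytic. This covers the maximal null, tame, almost automorphic, point-distal, PI and zero entropy factors. For mean equicontinuity we also show that passing to an arbitrary minimal extension does not remove the obstruction.

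\medskip
\noindent\textit{Keywords.} Mean equicontinuity, structure relation, regionally proximal relation, minimal action, Toeplitz subshift, coanalytic set.

\noindent\textit{2020 Mathematics Subject Classification.} Primary 37B05; Secondary 03E15, 37B10, 37B40.
\end{abstract}

\maketitle

\section{Introduction}

The structure theory of minimal actions begins with an explicit description of the maximal equicontinuous factor. For an action $(X,G)$ and $Q\subseteq X^2$, write $\langle Q\rangle$ for the closed invariant equivalence relation generated by $Q$. Ellis and Gottschalk \cite{EG} showed that the equicontinuous structure relation is $\langle\RP(X)\rangle$, where $\RP(X)$ is the regionally proximal relation. Veech \cite{V68} proved that, for minimal actions of Abelian groups, $\RP(X)$ is already an equivalence relation. McMahon \cite{McM} extended this to all minimal actions with an invariant measure. Thus, whenever two points are identified in the factor, there are sequences of points and group elements that witness it. The same holds for the maximal pro-nilfactors of each order \cite{HKM,SY12}.

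Many other maximal factors have an Ellis--Gottschalk theorem. Entropy pairs generate the structure relation of the maximal zero entropy factor \cite{BL}. Sequence entropy pairs and IT-pairs do so for the maximal null and tame factors \cite{HLSY,KL}. For the maximal mean equicontinuous factor $X_\me=X/\RME(X)$, generating relations were found for $\Z$-actions by Qiu and Zhao \cite{QZ} and by Li and Yu \cite{LY}. Hauser and Liu \cite{HL} looked for a counterpart of $\RP$ for general amenable groups. They introduced the regionally mean sensitive relation $\RMS$ and its joint version $\SM$, and proved that
\[
\RME(X)=\langle\RMS(X)\rangle=\langle\SM(X)\rangle .
\]

This leaves the analogue of Veech's theorem. Can the brackets be removed for minimal actions, either for these relations or for a better one? We show that they cannot. To make a statement about all candidate relations, we use the following notion. For a compact metrisable space $A$, let $\Min(A)$ be the Polish space of minimal subsets of the shift $A^G$.

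\begin{definition}
An assignment $X\mapsto Q(X)\subseteq X^2$ is \emph{analytic over $A$} if
\[
\{(X,x,x');\ X\in\Min(A),\ (x,x')\in Q(X)\}
\]
is an analytic set. The terms \emph{Borel}, \emph{coanalytic}, \emph{$\Pi^1_1$-hard} and \emph{complete coanalytic} are applied to assignments in the same way.
\end{definition}

A relation defined by the existence of witnessing sequences, subject to Borel conditions, is analytic. This includes $\RP$, $\RMS$ and $\SM$. A $\Pi^1_1$-hard assignment is never analytic. Our answer for mean equicontinuity is the following dichotomy, proved in Theorem~\ref{thm:groups}.

\begin{theorem*}
Let $G$ be a countable amenable group.
\begin{enumerate}
\item If the Bohr compactification of $G$ is finite, then $\RME(X)=\RP(X)$ for every minimal action $(X,G)$.
\item Otherwise, $\RME$ is complete coanalytic over an alphabet of four letters.
\end{enumerate}
\end{theorem*}

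The reason for this has little to do with averages.

\begin{definition}
A non-empty class $\cC$ of minimal actions of $G$ is \emph{characteristic}\footnote{The name is borrowed from the corresponding notion in ergodic theory \cite{KKLR}.} if it is closed under factors and under minimal subactions of countable products.
\end{definition}

Every minimal action has a largest factor $X/\RC(X)$ in such a class. Our main result, Theorem~\ref{thm:main}, treats these factors simultaneously. It concerns maximally almost periodic groups, that is, groups that embed into a compact group. Abelian groups and residually finite groups are examples.

\begin{theorem*}
Let $G$ be a countably infinite maximally almost periodic group. Let $\cC$ be a characteristic class that contains all minimal null actions. Then either $\cC$ contains all minimal actions, or $\RC$ is $\Pi^1_1$-hard over an alphabet of four letters.
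\end{theorem*}

For $G=\Z$ this rules out a Veech theorem for the maximal null, tame, mean equicontinuous, almost automorphic, point-distal, PI and zero entropy factors. By the results quoted above, the null actions in the hypothesis cannot be replaced by the equicontinuous actions, or by the pro-nilsystems of a given order.

Structure theorems often become true after the action is replaced by a suitable extension \cite{V70,EGS}. One might therefore hope that every minimal action has an extension on which $\RMS$, or some other relation, equals $\RME$. A second construction excludes this as well; see Theorem~\ref{thm:extensions}. We call $Q$ \emph{compatible with factor maps} if $(\rho\times\rho)(Q(X'))\subseteq Q(X)$ for every factor map $\rho\colon X'\to X$.

\begin{theorem*}
Let $Q$ assign a subset $Q(X)\subseteq\RME(X)$ to each minimal $\Z$-action. Assume that $Q$ is compatible with factor maps and analytic over $[0,1]$. Then there is a Toeplitz action $(X,\Z)$ such that $Q(X')\neq\RME(X')$ for every minimal extension $X'$ of $X$.
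\end{theorem*}

In particular, there is a Toeplitz action such that neither $\RMS$ nor $\SM$ is transitive on any of its minimal extensions. Finally, the factor $X_\me$ cannot be computed in a Borel way even up to conjugacy, as Example~\ref{exa:toeplitz} shows.

\begin{example*}
The minimal $\Z$-subshifts on four letters for which $X_\me$ is equicontinuous form a complete coanalytic set. Strictly ergodic Toeplitz subshifts suffice to witness its hardness.
\end{example*}

The closest earlier work concerns entropy. Song and Ye \cite{SY09} constructed a minimal system whose entropy pairs, together with the diagonal, do not form an equivalence relation. Barbieri and Garc\'ia-Ramos \cite{BGR}, Salo \cite{Sal} and Westrick \cite{Wes} studied the transfinite number of steps needed to generate the zero entropy structure relation. Darji and Garc\'ia-Ramos \cite{DGR1} proved that completely positive entropy is not Borel, even among mixing Cantor systems. They developed a general framework for pair relations and their ranks in \cite{DGR2}. We take from \cite{DGR1} the idea of using Hurewicz's theorem on countable compact sets.

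The non-Borel results just cited do not concern minimal actions, which are the setting of Veech's theorem. For minimal actions, Beleznay and Foreman \cite{BF} proved that distality is not a Borel property. Here the class itself may be Borel, as it is for mean equicontinuity, and the complexity lies in finding its maximal factor. The main new ingredient is a way of placing a prescribed relation into one fibre of a minimal subshift. It uses nothing about $\cC$ beyond the null actions and a single action outside $\cC$.

\subsection*{Organisation of the article}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:tools} provides one tool for showing that a pair belongs to $\RC$, and one for showing that it does not. The first two theorems are proved in Section~\ref{sec:main}, and the third in Section~\ref{sec:extensions}. Section~\ref{sec:examples} contains the strictly ergodic examples.

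\subsection*{Convention}
All acting groups are countable and discrete; we make no claims about non-discrete groups. All phase spaces are compact and metrisable. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions}
The group $G$ acts on $A^G$ by $(g.y)(s):=y(sg)$. For a factor map $\pi$, we write $R(\pi)$ for the set of pairs with equal image. The \emph{factor generated by} a continuous function $\phi\colon X\to[0,1]$ is the image of the map $x\mapsto(\phi(g.x))_{g\in G}$. Every minimal action has a zero-dimensional minimal extension.

An action is \emph{null} if, for every finite open cover $\mathcal U$ and every sequence $(g_i)$ in $G$, the least cardinality of a subcover of $\bigvee_{i\le m}g_i^{-1}\mathcal U$ grows subexponentially in $m$. Equicontinuous actions are null.

A sequence $y$ indexed by $\Z$ is \emph{Toeplitz} if for each $k$ there is $p\in\N$ such that $y$ is constant on $k+p\Z$. The orbit closure of a Toeplitz sequence in $A^\Z$ is minimal, and we call it a \emph{Toeplitz action}.

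\subsection{Characteristic classes}
Let $\cC$ be characteristic and let $X$ be minimal. Define $\RC(X)$ as the intersection of the relations $R(\pi)$ over all factor maps $\pi$ from $X$ onto members of $\cC$. Since $X^2$ is second countable, countably many of these relations have the same intersection. Hence $X/\RC(X)\in\cC$. The assignment $\RC$ is compatible with factor maps. If the factor generated by $\phi$ belongs to $\cC$, then $\phi$ is constant on the classes of $\RC(X)$.

\subsection{Mean equicontinuity}
Let $G$ be amenable. For a left F{\o}lner sequence $\mathcal F=(F_n)$ put
\[
D_{\mathcal F}(x,x'):=\limsup_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}d(g.x,g.x').
\]
The action is \emph{mean equicontinuous} if $\sup_{\mathcal F}D_{\mathcal F}$ is continuous on $X^2$. The minimal mean equicontinuous actions form a characteristic class \cite[Section~1 and Theorem~5.6]{HL}, and its structure relation is $\RME$.

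A pair belongs to $\SM(X)$ if, for each of its open neighbourhoods $U$, there are a F{\o}lner sequence $(F_n)$ and points with $d(x_n,x_n')\to0$ such that
\[
\limsup_{n\to\infty}\frac{|\{g\in F_n;\ (g.x_n,g.x_n')\in U\}|}{|F_n|}>0 .
\]
The definition of $\RMS(X)$ replaces this quotient by the upper Banach density of $\{g\in G;\ (g.x_n,g.x_n')\in U\}$. We use the following known facts.

\begin{proposition}\label{pro:known}
Let $G$ be amenable.
\begin{enumerate}
\item The relations $\RMS(X)\subseteq\SM(X)$ are closed, invariant, symmetric and compatible with factor maps. Each generates $\RME(X)$, and both are reflexive if $X$ is minimal \cite[Sections~3, 5 and~6]{HL}.
\item If $X$ is mean equicontinuous, then the averages defining $D_{\mathcal F}$ converge uniformly on $X^2$. If $X$ is minimal and $D_{\mathcal F}$ is continuous for one $\mathcal F$, then $X$ is mean equicontinuous. See \cite{FGL} and \cite[Lemma~5.8 and Proposition~5.11]{HL}.
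\item A minimal action is mean equicontinuous if and only if it is uniquely ergodic and the map onto its maximal equicontinuous factor is a measure isomorphism \cite{FGL}.
\item Minimal null actions are tame \cite{KL}. They therefore satisfy the condition in (3) by \cite{Gla}.
\item In a mean equicontinuous $\Z$-action, every orbit closure is uniquely ergodic \cite{Oxt,QZ}.
\end{enumerate}
\end{proposition}

\subsection{Analytic assignments}
Our reference for descriptive set theory is \cite{Kec}. Spaces of compact sets carry the Vietoris topology. The map sending a point to its orbit closure is Borel. A set is \emph{$\Pi^1_1$-hard} if every coanalytic subset of a Polish space is its preimage under a Borel map. It is \emph{complete coanalytic} if it is also coanalytic.

For $Q\subseteq X^2$, let $\Gamma(Q)$ be the closure of the smallest invariant equivalence relation containing $Q$. Put $\Gamma^0(Q):=Q$ and $\Gamma^\alpha(Q):=\Gamma\bigl(\bigcup_{\beta<\alpha}\Gamma^\beta(Q)\bigr)$ for ordinals $\alpha>0$. These sets increase to $\langle Q\rangle$ and reach it at a countable stage.

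\begin{remark}\label{rem:analytic}
Analytic sets are closed under countable unions, countable intersections and projections. It suffices to test the definitions of $\RMS$ and $\SM$ on a countable base, so both are analytic over every $A$. For the same reason, if $Q$ is analytic and $\alpha$ is countable, then $X\mapsto\Gamma^\alpha(Q(X))$ is analytic. Compatibility with factor maps also passes from $Q$ to $\Gamma^\alpha(Q)$, by induction on $\alpha$.
\end{remark}

\subsection{Compact subsets of the interval}
Let $\cL$ be the space of compact sets $L$ with $\{0,1\}\subseteq L\subseteq[0,1]$. The first statement below is Hurewicz's theorem, and the second is the boundedness theorem for the Cantor--Bendixson rank.

\begin{proposition}[{\cite[Theorem~27.5 and Sections~34--35]{Kec}}]\label{pro:hurewicz}
The set of countable $L\in\cL$ is complete coanalytic. On each of its analytic subsets, the Cantor--Bendixson rank is bounded by a countable ordinal.
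\end{proposition}

Call a continuous function $\chi\colon[0,1]\to[0,1]$ \emph{$L$-flat} if it is constant on every open interval that misses $L$.

\begin{lemma}\label{lem:flat}
If $L$ is countable, then every $L$-flat function is constant. Otherwise there is an $L$-flat function $\chi$ with $\chi(0)=0$ and $\chi(1)=1$.
\end{lemma}

\begin{proof}
In the first case the range of an $L$-flat function is countable and connected. In the second case, take the distribution function of a non-atomic probability measure on $L$.
\end{proof}

Let $K:=\{0,1\}^\N$ and $\theta(a):=\sum_j a(j)2^{-j}$. Write $\mathbf 0$ and $\mathbf 1$ for the constant sequences. Let $E_L$ be the set of $(a,b)\in K^2$ such that no point of $L$ lies strictly between $\theta(a)$ and $\theta(b)$. Since $\theta$ is a quotient map, a continuous $h\colon K\to[0,1]$ satisfies $h(a)=h(b)$ on $E_L$ if and only if $h=\chi\circ\theta$ with $\chi$ $L$-flat.

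\begin{lemma}\label{lem:sequence}
There are pairs $(a_n,b_n)\in E_L$, $n\in\N_0$, depending in a Borel way on $L$, such that every element of $E_L$ is the limit of a subsequence.
\end{lemma}

\begin{proof}
Pairs of eventually constant sequences are dense in $E_L$. Indeed, if $\theta(a)<\theta(b)$, replace a far tail of $a$ by ones and a far tail of $b$ by zeros. If $\theta(a)=\theta(b)$, then either $a=b$ or both sequences are eventually constant.

Let $(c_n,c_n')$ list every pair of eventually constant sequences infinitely often. Put $(a_n,b_n):=(c_n,c_n')$ if this pair lies in $E_L$, which is a closed condition on $L$. Otherwise put $(a_n,b_n):=(c_n,c_n)$.
\end{proof}

\section{Persistent pairs and radial actions}\label{sec:tools}

\subsection{Persistent pairs}
For an abstract class there is no local criterion for membership in $\RC$. The following notion serves as a substitute.

\begin{definition}
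Let $\cC$ be characteristic and let $W$ be minimal. A pair in $W^2$ is \emph{persistent} if it lies in $(\rho\times\rho)(\RC(X))$ for every minimal extension $\rho\colon X\to W$.
\end{definition}

The persistent pairs form an invariant subset of $\RC(W)$.

\begin{lemma}\label{lem:persistent}
If $W\notin\cC$, then $W$ has a persistent pair $(w,w')$ with $w\neq w'$.
\end{lemma}

\begin{proof}
The set $P$ of persistent pairs is an intersection of closed subsets of $W^2$. Hence countably many extensions $X_n\to W$ suffice to define it. Let $\rho\colon X\to W$ be a minimal subaction of their fibre product over $W$. It factors onto each $X_n$, so compatibility with factor maps gives $(\rho\times\rho)(\RC(X))\subseteq P$. If $P$ were contained in the diagonal, then $W$ would be a factor of $X/\RC(X)$, and so $W\in\cC$.
\end{proof}

\subsection{Radial actions}
We call a minimal isometric action $(Z,G)$ a \emph{base} if $Z$ is infinite and is either ultrametric or isometric to a subset of a Euclidean space. A base has no isolated points, so it is uncountable. Open balls are denoted by $B(z,r)$.

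\begin{lemma}\label{lem:base}
A group with infinite Bohr compactification has a base.
\end{lemma}

\begin{proof}
If some finite-dimensional unitary representation has infinite image, take the closure of the image with the Hilbert--Schmidt metric. Otherwise the Bohr compactification is profinite by the Peter--Weyl theorem. Then $G$ has a strictly decreasing sequence of normal subgroups $G_n$ of finite index, and we take $\varprojlim G/G_n$ with an invariant ultrametric.
\end{proof}

For every base there is $N$ with the following two properties.
\begin{itemize}
\item[(V1)] Open balls cut out at most $(m+1)^N$ subsets of any $m$-point set.
\item[(V2)] Any $m$ open balls generate a partition with at most $(m+1)^N$ atoms.
\end{itemize}
In the ultrametric case this holds because two balls are nested or disjoint. In the Euclidean case, the inequality $\|z-p\|^2<r^2$ is affine in $(z,\|z\|^2-r^2)$ for fixed $p$. It is also affine in $(z,\|z\|^2)$ for fixed $p$ and $r$. Both bounds follow, since $m$ affine functions on $\mathbb R^k$ have $O(m^k)$ sign patterns.

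\begin{lemma}\label{lem:radial}
Let $Z$ be a base and let $z,o\in Z$ lie in different orbits. Let $0<r_{n+1}<r_n/4$ for $n\in\N_0$. Let $\gamma\colon(0,\infty)\to[0,1]$ be constant on $[r_0,\infty)$ and on each $[r_{n+1},r_n)$. Then the orbit closure $Y\subseteq[0,1]^G$ of the point $y(g):=\gamma(d(g.z,o))$ is null.
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ takes only $k<\infty$ values. Let $P\subseteq Z$ have $m$ points. We count the patterns $p\mapsto\gamma(d(\zeta,p))$ on $P$, as $\zeta$ ranges over $Z\setminus P$. Let $q\in P$ be nearest to $\zeta$, and put $\delta:=d(\zeta,q)$.

The interval $[\delta,3\delta)$ contains at most one $r_n$. Hence the set $P\cap B(\zeta,3\delta)$ and the pattern on it are determined by two values of $\gamma$ and by the traces of two balls on $P$.

If $d(\zeta,p)\ge3\delta$, the triangle inequality gives
\[
\tfrac34 d(p,q)\le d(\zeta,p)\le\tfrac32 d(p,q).
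\]
This range contains at most one $r_n$, which depends only on $p$ and $q$. Thus, once $q$ is known, the rest of the pattern is determined by the position of $\zeta$ relative to at most $m$ fixed balls. By (V1) and (V2) there are at most $mk^2(m+1)^{3N}$ patterns.

Now let $\gamma$ be arbitrary and let $\mathcal U$ be a finite open cover of $Y$. Choose a finite $S_0\subseteq G$ and $\epsilon>0$ such that every subset of $Y$ whose coordinates in $S_0$ vary by at most $2\epsilon$ lies in a member of $\mathcal U$. Round $\gamma$ to finitely many values with error at most $\epsilon$. We have $(g.y)(s)=\gamma(d(g.z,s^{-1}.o))$. So, for finite $S\subseteq G$, the count above covers the orbit of $y$ by polynomially many (in $|S|$) closed sets on which the coordinates in $S$ vary by at most $2\epsilon$. These sets also cover $Y$. Taking $S=\bigcup_{i\le m}S_0g_i$ shows that $\bigvee_{i\le m}g_i^{-1}\mathcal U$ has a subcover of size polynomial in $m$.
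\end{proof}

\section{The complexity of structure relations}\label{sec:main}

Let $A:=\{0,1,\square,\#\}$. In the first two subsections we fix the following data:
\begin{itemize}
\item a characteristic class $\cC$ containing all minimal null actions;
\item a zero-dimensional minimal action $W$ with a factor map $\pi$ onto a base $Z$;
\item a persistent pair $(w,w')\in W^2$ with $w'\notin G.w$.
\end{itemize}
Since $Z\in\cC$, the points $w$ and $w'$ have the same image $z\in Z$.

We associate a minimal subshift to each $L\in\cL$. The idea is to place translates of $(w,w')$ above shrinking annuli around a point of $Z$, and to label the two members of the $n$th translate by $a_n$ and $b_n$. Persistence forces the identifications $E_L$ above the centre. Lemma~\ref{lem:radial} shows that every $L$-flat function survives in the maximal factor.

\subsection{The construction}\label{sub:construction}
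We begin with choices that do not depend on $L$. Pick $o,\omega\in Z$ such that $z$, $o$ and $\omega$ lie in three different orbits. Pick $t_j\in G$, $j\in\N$, with $t_j.o\to\omega$, together with pairwise disjoint closed balls
\[
D_j\subseteq B\bigl(\omega,\tfrac12 d(o,\omega)\bigr)\setminus\{\omega\}
\]
with centres $t_j.o$ and positive radii $\varrho_j\to0$.

The orbit closure of $(w,w')$ contains a pair $(u,u')$ with $\pi(u)=\pi(u')=o$. Choosing them alternately, we find radii $r_n>0$ and pairs $(w_n,w_n')\in G.(w,w')$, $n\in\N_0$, such that
\begin{enumerate}
\item[(a)] $r_0<\frac12 d(o,\omega)$, $\ r_n<\varrho_{n+1}$ and $r_{n+1}<r_n/4$;
\item[(b)] no point of the countable set $G.z\cup G.o$ has distance $r_n$ from $o$;
\item[(c)] $r_{n+1}<d(\pi(w_n),o)<r_n$, and $(w_n,w_n')\to(u,u')$.
\end{enumerate}
Put $B_n:=B(o,r_n)$. Then $t_j.B_{j-1}\subseteq D_j$, and $B_0$ misses every $D_j$.

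Let $(S_n)$ be an increasing sequence of finite sets with union $G$. The points $w_n$ and $w_n'$ lie in different orbits. So there is a clopen set $O_n\subseteq W$ that contains $S_n.w_n$ and misses $S_n.w_n'$.

Now let $L\in\cL$, and take $(a_n,b_n)$ from Lemma~\ref{lem:sequence}. Define $f\colon\pi^{-1}(B_0)\to K$ by
\[
f(v):=\begin{cases}
a_n&\text{if }\pi(v)\in B_n\setminus B_{n+1}\text{ and }v\in O_n,\\
b_n&\text{if }\pi(v)\in B_n\setminus B_{n+1}\text{ and }v\notin O_n,\\
\mathbf 0&\text{if }\pi(v)=o.
\end{cases}
\]
To obtain a finite alphabet we store the $j$th digit of $f$ at time $t_j$. That is, we define $F\colon W\to A$ by
\[
F(v):=\begin{cases}
\#&\text{if }\pi(v)\in B_0,\\
f(t_j^{-1}.v)(j)&\text{if }\pi(v)\in t_j.B_j\text{ for some }j\in\N,\\
\square&\text{otherwise.}
\end{cases}
\]
For $v\in W$, define $F_v\in A^G$ by $F_v(g):=F(g.v)$. Let $\widetilde X_L\subseteq W\times A^G$ be the orbit closure of $(w,F_w)$, and let $X_L\subseteq A^G$ be the orbit closure of $F_w$.

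\begin{lemma}\label{lem:minimal}
The following statements hold.
\begin{enumerate}
\item $F$ is continuous at each $v$ with $\pi(v)\in(G.z\cup G.o)\setminus\{t_j.o;\ j\in\N\}$.
\item If $(v,y)\in\widetilde X_L$ and $F$ is continuous at $g.v$, then $y(g)=F(g.v)$.
\item $\widetilde X_L$ and $X_L$ are minimal.
\item For every $(v,v')\in G.(w,w')$ we have $\bigl((v,F_v),(v',F_{v'})\bigr)\in\RC(\widetilde X_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Since $\pi(v)\neq\omega$, some neighbourhood of $\pi(v)$ meets only finitely many of the balls $B_0$ and $t_j.B_j$. By (b), $\pi(v)$ lies on the boundary of none of them. It remains to consider $\pi(v)\in t_j.B_j$. Then $t_j^{-1}.\pi(v)\neq o$, so by (b) this point is interior to some $B_n\setminus B_{n+1}$. As $O_n$ is clopen, $f$ is constant near $t_j^{-1}.v$.

(2): Write $(v,y)=\lim_i g_i.(w,F_w)$. Then $y(g)=\lim_iF(gg_i.w)=F(g.v)$.

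(3): By (1) and (2), if $\pi(v)\in G.z$, then $(v,F_v)$ is the only point of $\widetilde X_L$ above $v$. Every non-empty closed invariant subset of $\widetilde X_L$ projects onto $W$. It therefore contains $(w,F_w)$ and equals $\widetilde X_L$. The subshift $X_L$ is a factor of $\widetilde X_L$.

(4): The pair $(v,v')$ is persistent, and the stated pair is its only lift.
\end{proof}

\subsection{The structure relation above the centre}
For $a\in K$ define $\xi_a\in A^G$ by
\[
\xi_a(g):=\begin{cases}
a(j)&\text{if }g.o=t_j.o\text{ for some }j\in\N,\\
F(g.u)&\text{otherwise.}
\end{cases}
\]
Define $\xi_a'$ in the same way, with $u'$ in place of $u$. Both depend continuously on $a$.

\begin{lemma}\label{lem:lower}
For every $L$, the points $(u,\xi_a)$, $a\in K$, belong to $\widetilde X_L$. If $L$ is countable, then they lie in a single class of $\RC(\widetilde X_L)$.
\end{lemma}

\begin{proof}
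Let $(a,b)\in E_L$, and let $n$ run through a subsequence along which $(a_n,b_n)\to(a,b)$. We claim that $F_{w_n}\to\xi_a$ and $F_{w_n'}\to\xi_b'$.

If $g.o$ is none of the points $t_j.o$, then $F$ is continuous at $g.u$ and $g.u'$. This gives convergence in the coordinate $g$.

If $g.o=t_j.o$, put $s:=t_j^{-1}g$. This isometry fixes $o$, so $\pi(s.w_n)=\pi(s.w_n')\in B_n\setminus B_{n+1}$. For large $n$ we have $s\in S_n$ and $n\ge j$. Then $F(g.w_n)=a_n(j)$ and $F(g.w_n')=b_n(j)$, and the claim follows.

By Lemma~\ref{lem:minimal}(4) and closedness,
\[
\bigl((u,\xi_a),(u',\xi_b')\bigr)\in\RC(\widetilde X_L)\qquad\text{for all }(a,b)\in E_L .
\]
The relation $E_L$ is reflexive, which gives the first assertion. Comparing $(a,b)$ with $(b,b)$ shows that $(u,\xi_a)$ and $(u,\xi_b)$ are equivalent whenever $(a,b)\in E_L$.

Let $\phi\colon\widetilde X_L\to[0,1]$ be continuous and constant on the classes of $\RC(\widetilde X_L)$. Then $a\mapsto\phi(u,\xi_a)$ has the form $\chi\circ\theta$ with $\chi$ $L$-flat. If $L$ is countable, this function is constant by Lemma~\ref{lem:flat}. Since such functions $\phi$ separate the classes, the second assertion follows.
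\end{proof}

\begin{lemma}\label{lem:upper}
If $L$ is uncountable, then $(\xi_{\mathbf 0},\xi_{\mathbf 1})\notin\RC(X_L)$.
\end{lemma}

\begin{proof}
Let $\chi$ be $L$-flat with $\chi(0)=0$ and $\chi(1)=1$, and put $h:=\chi\circ\theta$. Then $h(a_n)=h(b_n)$ for all $n$.

For $y\in X_L$ with $y(e)=\#$, let $\Phi(y)$ be the longest initial word of $y(t_1)y(t_2)\cdots$ that uses only the letters $0$ and $1$. It may be empty or infinite. Suppose that $y=F_v$ with $\pi(v)\in B_n\setminus B_{n+1}$. Then $y(t_j)=f(v)(j)$ for $j\le n$. Moreover $y(t_{n+1})=\square$, because $t_{n+1}.\pi(v)\in D_{n+1}\setminus t_{n+1}.B_{n+1}$. So $\Phi(y)$ is the prefix of length $n$ of $a_n$ or of $b_n$.

Taking a given finite value of $\Phi$ is a clopen condition, and the orbit of $F_w$ is dense. Hence on all of $X_L$, every value of $\Phi$ of finite length $n$ is a prefix of $a_n$ or of $b_n$. Define
\[
\Psi(y):=\begin{cases}
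0&\text{if }y(e)\neq\#,\\
h(a_n)&\text{if }y(e)=\#\text{ and }\Phi(y)\text{ has finite length }n,\\
h(\Phi(y))&\text{if }y(e)=\#\text{ and }\Phi(y)\text{ is infinite.}
\end{cases}
\]
The function $\Psi$ is locally constant at points of the first two kinds. Whenever $y(e)=\#$, we have $\Psi(y)=h(c)$ for some $c\in K$ that begins with $\Phi(y)$. Since $h$ is continuous, $\Psi$ is also continuous at points of the third kind.

Let $\gamma$ equal $0$ on $[r_0,\infty)$ and $h(a_n)$ on $[r_{n+1},r_n)$. The computation above gives $\Psi(g.F_w)=\gamma(d(g.z,o))$ for all $g\in G$. By Lemma~\ref{lem:radial}, the factor generated by $\Psi$ is null. It is also minimal, so it belongs to $\cC$. Finally, $\xi_a(e)=\#$ and $\Phi(\xi_a)=a$. Thus $\Psi(\xi_{\mathbf 0})=0$ and $\Psi(\xi_{\mathbf 1})=1$.
\end{proof}

\begin{proposition}\label{pro:reduction}
The map $L\mapsto(X_L,\xi_{\mathbf 0},\xi_{\mathbf 1})$ is Borel, and $(\xi_{\mathbf 0},\xi_{\mathbf 1})\in\RC(X_L)$ if and only if $L$ is countable.
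\end{proposition}

\begin{proof}
For fixed $v$, the symbol $F(v)$ depends on $L$ through at most one pair $(a_n,b_n)$. So $F_w$, $\xi_{\mathbf 0}$ and $\xi_{\mathbf 1}$ are Borel functions of $L$, and so is $X_L$. The equivalence follows from Lemmas~\ref{lem:lower} and~\ref{lem:upper}, using the factor map $\widetilde X_L\to X_L$.
\end{proof}

\subsection{Characteristic classes containing the null actions}

\begin{theorem}\label{thm:main}
Let $G$ be countably infinite and maximally almost periodic. Let $\cC$ be a characteristic class that contains all minimal null actions and omits some minimal action. Then $\RC$ is $\Pi^1_1$-hard over $A$. In particular, it is neither Borel nor analytic.
\end{theorem}

\begin{proof}
The group $G$ embeds densely into a compact metrisable group $Z'$. The translation action on $Z'$ is free, minimal and equicontinuous, so $Z'\in\cC$. By Lemma~\ref{lem:base} there is also a base $Z$.

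Take a minimal action $W_1\notin\cC$. Let $W$ be a zero-dimensional minimal extension of a minimal subaction of $W_1\times Z\times Z'$. Then $W\notin\cC$, and Lemma~\ref{lem:persistent} gives a persistent pair with $w\neq w'$. These points have the same image in the free action $Z'$, so $w'\notin G.w$. Now apply Propositions~\ref{pro:reduction} and~\ref{pro:hurewicz}.
\end{proof}

Together with Remark~\ref{rem:analytic}, this shows that the operation $\langle\cdot\rangle$ cannot be replaced by any fixed countable number of closure steps.

\begin{corollary}\label{cor:rank}
Let $G$ and $\cC$ be as in Theorem~\ref{thm:main}, and let $Q$ be analytic over $A$. For every countable ordinal $\alpha$ there is a minimal subshift $X\subseteq A^G$ with $\Gamma^\alpha(Q(X))\neq\RC(X)$.
\end{corollary}

\begin{remark}
For $G=\Z$, it is standard that the null, tame, almost automorphic, point-distal, PI and zero entropy minimal actions each form a characteristic class. All of these contain the minimal null actions, which are tame, almost automorphic and of zero entropy \cite{HLSY,KL}. None contains a weakly mixing minimal action of positive entropy. So Theorem~\ref{thm:main} and Corollary~\ref{cor:rank} apply to each of them.
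\end{remark}

\subsection{The mean equicontinuous structure relation}

\begin{lemma}\label{lem:coanalytic}
If $G$ is amenable, then $\RME$ is coanalytic over $A$.
\end{lemma}

\begin{proof}
Fix a F{\o}lner sequence $\mathcal F=(F_n)$. For $X\in\Min(A)$, call $\phi\in C(A^G,[0,1])$ \emph{good for $X$} if for every $\epsilon>0$ there are $\delta>0$ and $n_0$ such that
\[
\frac1{|F_n|}\sum_{g\in F_n}|\phi(g.y)-\phi(g.y')|\le\epsilon
\]
for all $n\ge n_0$ and all $y,y'\in X$ with $d(y,y')<\delta$. For fixed $\epsilon$, $\delta$ and $n$, this is a closed condition on $(X,\phi)$. So being good is a Borel condition.

If $\phi|_X$ factors through $X_\me$, then $\phi$ is good by the uniform convergence in Proposition~\ref{pro:known}(2). Conversely, let $\phi$ be good and let $Y$ be the factor of $X$ that it generates. By the F{\o}lner property, all translates of $\phi$ are good. So the pseudometric $D_{\mathcal F}$ of $Y$ pulls back to a continuous function on $X^2$. Since $X^2\to Y^2$ is a quotient map, $D_{\mathcal F}$ is continuous on $Y^2$. By Proposition~\ref{pro:known}(2), $Y$ is mean equicontinuous.

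Using the Tietze extension theorem, we conclude that a pair in $X^2$ lies outside $\RME(X)$ if and only if some good function separates it. This is an analytic condition.
\end{proof}

\begin{theorem}\label{thm:groups}
Let $G$ be a countable amenable group with Bohr compactification $bG$.
\begin{enumerate}
\item If $bG$ is finite, then $\RME(X)=\RP(X)$ for every minimal action, and $\RME$ is Borel over $A$.
\item If $bG$ is infinite, then $\RME$ is complete coanalytic over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Every minimal equicontinuous action of $G$ is finite. By Proposition~\ref{pro:known}(3), the invariant measure of $X_\me$ has an atom, so $X_\me$ is finite. Thus $X_\me$ is the maximal equicontinuous factor, and McMahon's theorem \cite{McM} gives $\RME(X)=\RP(X)$. This assignment is analytic and coanalytic, and hence Borel.

(2): Let $G'$ be the image of $G$ in $bG$. It is infinite and maximally almost periodic. Let $\cC$ consist of the minimal $G'$-actions that are mean equicontinuous as $G$-actions. This class is characteristic, and it contains the minimal null actions by Proposition~\ref{pro:known}(4).

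By Weiss \cite{Wei}, a non-trivial Bernoulli shift of $G'$ is isomorphic to an invariant measure on a minimal action. This measure does not have discrete spectrum, so by Proposition~\ref{pro:known}(3) the action lies outside $\cC$. Theorem~\ref{thm:main} and the natural embedding $A^{G'}\to A^G$ now show that $\RME$ is $\Pi^1_1$-hard. Lemma~\ref{lem:coanalytic} completes the proof.
\end{proof}

\section{Passing to extensions}\label{sec:extensions}

In this section $G=\Z$. The chains of identifications in Section~\ref{sec:main} lie in a single fibre, and an extension may break them. We now construct an obstruction that depends only on averages along one orbit, and that therefore survives in every extension.

\subsection{A Toeplitz sequence with values in a tree}
We use a recursive version of Oxtoby's hole-filling construction \cite{Oxt}. Let $\cT$ be the set of finite words over $\N_0$. The empty word is $\emptyset$, and $si$ is the word $s$ followed by the letter $i$. Put $\epsilon_\emptyset:=1/4$ and $\epsilon_{si}:=2^{-i-2}$.

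For each $s\in\cT$ choose positive integers $p_0^s=1,p_1^s,p_2^s,\dots$, each dividing the next, such that
\[
\sum_{i\ge0}p_i^s/p_{i+1}^s\le\epsilon_s .
\]
Let $J_i^s$ be the integer interval $[0,p_i^s)$ for even $i$, and $[-p_i^s,0)$ for odd $i$. Put
\[
H_i^s:=\Z\setminus\bigcup_{i'<i}\bigl(J_{i'}^s+p_{i'+1}^s\Z\bigr),\qquad
\Lambda_{si}:=J_i^s\cap H_i^s,\qquad
\Lambda_\emptyset:=\{0\}.
\]
The set $H_i^s$ has period $p_i^s$, and its complement has density at most $\epsilon_s$. Therefore
\begin{equation}\label{eq:holes}
|J_i^s\setminus\Lambda_{si}|\le\epsilon_s\,|J_i^s| .
\end{equation}
For fixed $s$ the intervals $J_i^s$ cover $\Z$. So each $k\in\Z$ has a unique representation
\begin{equation}\label{eq:rep}
k=r+l\,p_{i+1}^s\qquad\text{with } i\in\N_0,\ r\in\Lambda_{si},\ l\in\Z .
\end{equation}
Here $i$ is the least index with $k\in J_i^s+p_{i+1}^s\Z$. If $k=0$, then $i=0$. If $k\neq0$, then $|l|<|k|$, because $|r|\le p_i^s$ and $p_{i+1}^s\ge4p_i^s$.

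For each $s$ choose a sequence $(j_i^s)_{i\ge0}$ in $\Lambda_s\cup\{\dagger\}$ that takes every value infinitely often and begins with $j_0^s=\dagger$. For $j\in\Lambda_s$ define $\nu_{s,j}\colon\Z\to\cT$, in terms of \eqref{eq:rep}, by
\begin{equation}\label{eq:nu}
\nu_{s,j}(k):=\begin{cases}
s&\text{if }j\neq j_i^s,\\
\nu_{si,r}(l)&\text{if }j=j_i^s .
\end{cases}
\end{equation}
This is a recursion on $|k|$, carried out for all $(s,j)$ at once. At $k=0$ the first case applies. The same induction shows that $\nu_{s,j}$ is Toeplitz and that all its values begin with $s$. The definition also gives
\begin{equation}\label{eq:one}
|\{j\in\Lambda_s;\ \nu_{s,j}(k)\neq s\}|\le1\qquad\text{for all }s\in\cT,\ k\in\Z .
\end{equation}
We write $\nu:=\nu_{\emptyset,0}$.

\begin{lemma}\label{lem:weyl}
Let $c\colon\cT\to[0,1]$ satisfy $\lim_{i\to\infty}c(si)=c(s)$ for all $s\in\cT$. Then the orbit closure of $c\circ\nu$ is mean equicontinuous.
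\end{lemma}

\begin{proof}
Consider the Weyl seminorm
\[
\|y\|:=\limsup_{n\to\infty}\,\sup_{m\in\Z}\,\frac1n\sum_{k=m}^{m+n-1}|y(k)| .
\]
Let $\beta\le1$ be the supremum, over all $(s,j)$, of the distance from $c\circ\nu_{s,j}$ to the set of periodic sequences. We show that $\beta=0$.

Fix $(s,j)$ and $\eta>0$. Choose $I$ such that $1/p_I^s<\eta$ and $|c(si)-c(s)|<\eta$ for all $i\ge I$. Consider an interval $J=[mp_I^s,(m+1)p_I^s)$. For $i\ge I$, each interval $J_i^s+lp_{i+1}^s$ either contains $J$ or misses it. Hence all $k\in J\cap H_I^s$ have the same $i\ge I$ and the same $l$ in \eqref{eq:rep}. By \eqref{eq:one}, applied to $si$ and $l$, all but at most one of them satisfy $\nu_{s,j}(k)\in\{s,si\}$. So approximating $c\circ\nu_{s,j}$ on $H_I^s$ by the constant $c(s)$ contributes an error of at most $2\eta$.

The complement of $H_I^s$ is the disjoint union of the finitely many progressions $r+p_{i+1}^s\Z$ with $i<I$ and $r\in\Lambda_{si}$. Their total density is at most $1/4$. Along each of them, $c\circ\nu_{s,j}$ is either constant or a copy of $c\circ\nu_{si,r}$. Approximating these sequences by periodic ones contributes at most $(\beta+\eta)/4$. Thus $\beta\le2\eta+(\beta+\eta)/4$ for every $\eta>0$, and so $\beta=0$.

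Put $y:=c\circ\nu$. Let $Y$ be the orbit closure of $(y,0)$ in $[0,1]^\Z\times\prod_{p\in\N}\Z/p\Z$, where $\Z$ acts on the second factor by translation. Given $\eta>0$, take a sequence $q$ of some period $p$ with $\|y-q\|<\eta$. For some $n$, all averages of $|y-q|$ over intervals of length $n$ are at most $\eta$. Passing to limits, we get $\|y'-\zeta_p.q\|\le\eta$ for all $(y',\zeta)\in Y$. So two points of $Y$ with the same coordinate $\zeta_p$ have first components at Weyl distance at most $2\eta$. Hence $Y$ is mean equicontinuous, and so is its factor, the orbit closure of $y$.
\end{proof}

A sequence $h\colon\Z\to[0,1]$ has \emph{uniform mean} $M(h)$ if its averages over intervals tend to $M(h)$ as the length tends to infinity, uniformly in the position. We call $h$ \emph{totally uniform} if $l\mapsto h(r+lp)$ has a uniform mean for all $r\in\Z$ and $p\in\N$. These subsequences are then totally uniform as well.

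\begin{remark}\label{rem:uniform}
If $(Y,\Z)$ is mean equicontinuous, then so is the action of each subgroup $p\Z$. By Proposition~\ref{pro:known}(5), the sequence $k\mapsto\phi(k.y)$ is therefore totally uniform for all $y\in Y$ and $\phi\in C(Y,[0,1])$.
\end{remark}

A \emph{well-founded tree} is a subset of $\cT$ that is closed under prefixes and contains no infinite branch.

\begin{lemma}\label{lem:separation}
Let $T$ be a well-founded tree. There is no totally uniform $h\colon\Z\to[0,1]$ that equals $1$ on $\nu^{-1}(\{\emptyset\})$ and vanishes outside $\nu^{-1}(T)$.
\end{lemma}

\begin{proof}
For $s\in\cT$ consider the following statement.
\begin{itemize}
\item[$(*_s)$] If $j\in\Lambda_s$, and $h\colon\Z\to[0,1]$ is totally uniform and vanishes outside $\nu_{s,j}^{-1}(T)$, then $M(h)\le\epsilon_s$.
\end{itemize}
If $s\notin T$, then $\nu_{s,j}$ takes no value in $T$, so $(*_s)$ holds.

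Assume $(*_{si})$ for all $i$, and let $j$ and $h$ be as in $(*_s)$. Take $i$ with $j_i^s=j$. For each $r\in\Lambda_{si}$, the sequence $l\mapsto h(r+lp_{i+1}^s)$ vanishes outside $\nu_{si,r}^{-1}(T)$ by \eqref{eq:nu}. Its mean is therefore at most $\epsilon_{si}$. With \eqref{eq:holes} we obtain
\[
\lim_{n\to\infty}\frac1n\sum_{l=1}^n\ \frac1{|J_i^s|}\sum_{r\in J_i^s}h(r+lp_{i+1}^s)\le\epsilon_{si}+\epsilon_s .
\]
Let $i\to\infty$ through the indices with $j_i^s=j$. The inner averages tend to $M(h)$ uniformly in $l$, and $\epsilon_{si}\to0$. This proves $(*_s)$.

If $(*_\emptyset)$ failed, we could thus find an infinite branch along which $(*_s)$ fails. This branch would lie in $T$, which is impossible. So a sequence $h$ as in the lemma satisfies $M(h)\le1/4$.

On the other hand, $j_i^\emptyset=\dagger$ for infinitely many $i$. For these $i$, \eqref{eq:holes} and \eqref{eq:nu} show that $\nu$ takes the value $\emptyset$ on at least three quarters of $J_i^\emptyset$. Hence $M(h)\ge3/4$, a contradiction.
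\end{proof}

\subsection{An obstruction in every extension}

\begin{theorem}\label{thm:extensions}
Let $Q$ assign a subset $Q(X)\subseteq\RME(X)$ to each minimal $\Z$-action. Assume that $Q$ is compatible with factor maps and analytic over $[0,1]$. Then there is a Toeplitz action $X\subseteq[0,1]^\Z$ such that $Q(X')\neq\RME(X')$ for every minimal extension $X'$ of $X$.
\end{theorem}

\begin{proof}
For $L\in\cL$ define $\kappa_L\colon\cT\to L$ by $\kappa_L(\emptyset):=1$ and
\[
\kappa_L(si):=\max\bigl(\{0\}\cup\{t\in L;\ t\le\kappa_L(s)-2^{-i}\}\bigr).
\]
The sequence $(\kappa_L(si))_i$ is non-decreasing, and no point of $L$ lies strictly between its limit and $\kappa_L(s)$. Let $Y_L$ be the orbit closure of the Toeplitz sequence $y_L:=\kappa_L\circ\nu$. Each $\kappa_L(s)$ is a Borel function of $L$, and hence so is $Y_L$. Therefore the set
\[
\mathcal A:=\{L\in\cL;\ \text{some }(y,y')\in Q(Y_L)\text{ has }y(0)=0\text{ and }y'(0)=1\}
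\]
is analytic.

Suppose that $L$ is uncountable. Take an $L$-flat $\chi$ with $\chi(0)=0$ and $\chi(1)=1$. Then Lemma~\ref{lem:weyl} applies to $c:=\chi\circ\kappa_L$. So the function $y\mapsto\chi(y(0))$ generates a mean equicontinuous factor of $Y_L$. Since $Q(Y_L)\subseteq\RME(Y_L)$, it follows that $L\notin\mathcal A$.

Thus $\mathcal A$ consists of countable sets. By Proposition~\ref{pro:hurewicz} their Cantor--Bendixson ranks are bounded. The well-ordered members of $\cL$ have unbounded ranks, so we can fix a well-ordered $L\notin\mathcal A$. Put $X:=Y_L$. The set $T:=\{s;\ \kappa_L(s)>0\}$ is a well-founded tree, because $\kappa_L$ decreases strictly along its branches.

Let $\rho\colon X'\to X$ be a minimal extension, and suppose that $Q(X')=\RME(X')$. Consider the closed sets
\[
U_i:=\{x\in X';\ \rho(x)(0)=i\},\qquad i\in\{0,1\}.
\]
Since $L\notin\mathcal A$ and $Q$ is compatible with factor maps, $\RME(X')$ misses $U_0\times U_1$. So $U_0$ and $U_1$ have disjoint images in $X'_\me$. Urysohn's lemma gives a continuous $\phi\colon X'\to[0,1]$ that factors through $X'_\me$ and equals $i$ on $U_i$.

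Choose $x\in\rho^{-1}(y_L)$ and put $h(k):=\phi(k.x)$. By Remark~\ref{rem:uniform}, $h$ is totally uniform. It equals $1$ on $\nu^{-1}(\{\emptyset\})$ and vanishes outside $\nu^{-1}(T)$. This contradicts Lemma~\ref{lem:separation}.
\end{proof}

\begin{corollary}
For every countable ordinal $\alpha$ there is a Toeplitz action all of whose minimal extensions $X'$ satisfy
\[
\Gamma^\alpha(\RMS(X'))\subseteq\Gamma^\alpha(\SM(X'))\subsetneq\RME(X').
\]
In particular, neither $\RMS(X')$ nor $\SM(X')$ is transitive.
\end{corollary}

\begin{proof}
By Proposition~\ref{pro:known}(1) and Remark~\ref{rem:analytic}, the theorem applies to $Q=\Gamma^\alpha(\SM)$. If $\RMS(X')$ or $\SM(X')$ were transitive, it would equal $\RME(X')$ by Proposition~\ref{pro:known}(1).
\end{proof}

\section{Examples}\label{sec:examples}

We keep $G=\Z$ and apply the construction of Section~\ref{sec:main} to a concrete action.

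\subsection{A strictly ergodic building block}
The following action is built from permutations of blocks, as in Grillenberger's construction \cite{Gri}. Let $\cB_0:=\{0,1,2\}$ and $p_0:=1$. Given a set $\cB_n$ of $N_n$ words of length $p_n$, fix $U_n\in\cB_n$. Let $\cB_{n+1}$ consist of all words
\[
U_n\,C_1\cdots C_{N_n}\,U_n ,
\]
where $C_1,\dots,C_{N_n}$ is an ordering of $\cB_n$. Thus $N_{n+1}=N_n!$ and $p_{n+1}=(N_n+2)p_n$.

The odometer $Z:=\varprojlim\Z/p_n\Z$, with an invariant ultrametric, is a base. For $\zeta\in Z$, the \emph{$n$-intervals} of $\zeta$ are the intervals $[k,k+p_n)$ with $k\equiv-\zeta_n\pmod{p_n}$. Let $W$ be the set of $(y,\zeta)\in\{0,1,2\}^\Z\times Z$ such that, for all $n$, the sequence $y$ shows a word of $\cB_n$ on every $n$-interval of $\zeta$. Let $\pi\colon W\to Z$ be the projection.

\begin{example}\label{exa:block}
The action $W$ is strictly ergodic. The map $\pi$ has a singleton fibre but is not injective, and $\RME(W)=R(\pi)$.
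\end{example}

\begin{proof}
Two words on adjacent $n$-intervals either lie in a common $(n+1)$-interval or form $U_nU_n$. In both cases they occur as adjacent blocks of some word of $\cB_{n+1}$, and hence of every word of $\cB_{n+2}$. So $W$ is minimal.

Each word of $\cB_n$ occurs as a block equally often in all words of $\cB_{n+1}$. This determines the measure of every set given by $\zeta_n$ and by the word on the $n$-interval containing $0$, for any invariant probability measure. Each fixed cylinder is a union of such sets up to measure $O(1/p_n)$. So $W$ is uniquely ergodic.

Above $0\in Z$, both $n$-intervals adjacent to the origin carry $U_n$, for every $n$. So the fibre above $0$ is a singleton, as are the fibres above all integers. If $\pi$ were injective, then $y(0)$ would be a function of some $\zeta_n$, which would force $N_n=1$.

It remains to show that $R(\pi)\subseteq\SM(W)$. Let $v\neq v'$ lie above $\zeta$. Then $\zeta$ is not an integer, so its $n$-intervals containing $0$ exhaust $\Z$. Let $V_n$ be the set of pairs that agree with $(v,v')$ in the coordinate $\zeta_n$ and on this $n$-interval. These sets form a neighbourhood base at $(v,v')$.

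Fix $n$, and let $C,C'\in\cB_n$ be the words of $v,v'$ on that interval. Take a permutation $\tau$ of $\cB_n$ with $\tau(C)=C'$. Extend it inductively from $\cB_m$ to $\cB_{m+1}$ by applying it to the inner blocks $C_1,\dots,C_{N_m}$. For $m>n$ choose points $v_m,v_m'\in W$ for which $[0,p_m)$ is an $m$-interval carrying $U_m$ and $\tau(U_m)$, respectively. Both sequences converge to the unique point above $0$. The proportion of $k\in[0,p_m)$ with $k.(v_m,v_m')\in V_n$ is at least
\[
\frac1{p_{n+1}}\prod_{n<i<m}\frac{N_i}{N_i+2}.
\]
This is bounded away from $0$, because $\sum_i1/N_i<\infty$. Hence $(v,v')\in\SM(W)$.
\end{proof}

\subsection{Strictly ergodic Toeplitz subshifts}

\begin{example}\label{exa:toeplitz}
There is a Borel family $(X_L)_{L\in\cL}$ of strictly ergodic Toeplitz subshifts of $A^\Z$ such that $(X_L)_\me$ is equicontinuous if and only if $L$ is countable. The set of all $X\in\Min(A)$ for which $X_\me$ is equicontinuous is complete coanalytic.
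\end{example}

\begin{proof}
Let $\cC$ be the class of minimal mean equicontinuous actions, and take $W$ from Example~\ref{exa:block}. Then $W\notin\cC$, so there is a persistent pair with $w\neq w'$. Since the action on $Z$ is free, $w$ and $w'$ lie in different orbits. The points of $Z$ with a singleton fibre form a residual set. So in Subsection~\ref{sub:construction} we may choose $o$ and $\omega$ with singleton fibres $\{u\}$ and $\{u_\omega\}$.

We make one modification. Split the sequence of balls chosen there into two infinite subsequences. Use the first as $(D_j)$ and call the second $(D_j')$. For each $j$ choose a translate $(v_j,v_j')$ of $(w,w')$ above $D_j'$. Choose also a clopen subset of $\pi^{-1}(D_j')$ that contains $v_j$ but not $v_j'$. On this subset, change the value of $F$ from $\square$ to $0$ if $j$ is even, and to $1$ if $j$ is odd. This does not affect $F$ above $B_0$ or above any $D_j$, and it creates no discontinuity away from $u_\omega$. So the proofs of Lemmas~\ref{lem:minimal}--\ref{lem:upper} and Proposition~\ref{pro:reduction} apply unchanged.

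Balls in $Z$ are clopen, so $F$ is continuous except possibly at $u_\omega$ and at the points $t_j.u$. By Lemma~\ref{lem:minimal}(2), the projection $\rho\colon\widetilde X_L\to W$ is one-to-one outside the fibres above the orbits of $u$ and $u_\omega$. These two orbits have measure zero, so $\widetilde X_L$ and $X_L$ are strictly ergodic.

Let $v$ lie outside these orbits and in a singleton fibre of $\pi$. For each $k$, the function $F$ is constant on the preimage of a neighbourhood of $\pi(k.v)$. So $F_v$ is a Toeplitz sequence in $X_L$. Moreover $\pi\circ\rho$ has a singleton fibre above $\pi(v)$. By minimality of $Z$, any two points in a common fibre of $\pi\circ\rho$ are therefore proximal.

Suppose that $L$ is countable. A point $(u,y)\in\widetilde X_L$ has $y(t_j)\in\{0,1\}$ for all $j$, and its other coordinates are given by Lemma~\ref{lem:minimal}(2). So it is one of the points $(u,\xi_a)$. By Lemma~\ref{lem:lower}, the fibre $\rho^{-1}(u)$ lies in one class of $\RME(\widetilde X_L)$.

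A point $(u_\omega,y)\in\widetilde X_L$ is determined by $y(0)\in\{0,1,\square\}$. By Lemma~\ref{lem:minimal}(4), the lifts of the pairs $(v_j,v_j')$ belong to $\RME(\widetilde X_L)$. Along even and odd $j$ they converge to pairs above $u_\omega$ with the symbols $(0,\square)$ and $(1,\square)$. So $\rho^{-1}(u_\omega)$ also lies in one class.

Hence $R(\rho)\subseteq\RME(\widetilde X_L)$. It follows that $(X_L)_\me$ is a mean equicontinuous factor of $W$. By Example~\ref{exa:block} it is a factor of $Z$, and so it is equicontinuous.

If $L$ is uncountable, then by Lemma~\ref{lem:upper} the proximal points $\xi_{\mathbf 0}$ and $\xi_{\mathbf 1}$ have different images in $(X_L)_\me$. So this factor is not equicontinuous.

Hardness now follows from Proposition~\ref{pro:hurewicz}. Finally, $X_\me$ is equicontinuous if and only if $\RME(X)$ contains all proximal pairs \cite[Corollary~5.14]{HL}. This is a coanalytic condition by Lemma~\ref{lem:coanalytic}.
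\end{proof}

\begin{remark}
Every minimal $\Z$-action is conjugate to a member of $\Min([0,1]^\N)$, and equicontinuity is a Borel property on this space. So no Borel map $\Min(A)\to\Min([0,1]^\N)$ sends each strictly ergodic Toeplitz subshift to a conjugate copy of its maximal mean equicontinuous factor.
\end{remark}

\end{document}
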